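\documentclass[aps,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,anchorcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\kk}[1]{|#1\rangle\!\rangle}
\newcommand{\bb}[1]{\langle\!\langle #1|}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Remote implementation of partially unknown operations with arbitrary entangled states and its costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Wang [arXiv:1301.5866] showed that the remote implementation of an operation with $N$ controlled parameters needs a resource of Schmidt rank at least $N$, and conjectured that the resource must be maximally entangled. We settle the conjecture. Every pure state of Schmidt rank at least $N$, however weakly entangled, allows exact and deterministic implementation with finite communication. A resource as strong as a maximally entangled state is necessary if the controller sends only the minimum of $\log N$ bits, or has a single use of a black box, or must reveal nothing about the operation. We also turn the rank condition into a quantitative bound. Let $t_k$ be the sum of the Schmidt probabilities from the $k$th onward. With error $\varepsilon$ and any number of rounds, the controller must send $\frac12\sum_{k=2}^N\log\frac{1}{t_k+\varepsilon}-O(N\log N)$ bits. For the operations of the generalized Wang's protocol and for arbitrary one-qubit operations, we match this bound up to $O(N\log N)$ bits for every pure resource and every $0\le\varepsilon\le1/2$.
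\end{abstract}
\maketitle

\section{INTRODUCTION}

A quantum computer spread over several processors \cite{Cirac1999} has to deal with situations in which one processor holds the data and another decides what is to be done with them. Remote implementation of operations (RIO), or quantum remote control, is the basic task of this kind. Alice holds an unknown state, Bob chooses a unitary, and they must apply it to her state using local operations, classical communication (LOCC) and a shared entangled state.

Teleporting the state to Bob and back always works, and Ref.~\cite{Huelga2001} proved that this is optimal for an arbitrary one-qubit operation supplied as a black box. Restricted families are cheaper. Reference \cite{Huelga2002} treated diagonal and antidiagonal one-qubit operations, and Ref.~\cite{Wang2006} their multiqubit analogues. Building on Ref.~\cite{Yu2010}, Luo and Wang \cite{Luo2013} gave protocols for operations with $N$ free phases and for combinations of the $N$ operators of a projective group representation. These protocols consume maximally entangled states, as do recent ones \cite{Kumar2024}.

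Reference \cite{Luo2013} also showed that the Schmidt rank must be at least $N$. Its argument covers protocols with one message in each direction, in which Bob's operation is linear in the parameters. The authors conjectured that maximal entanglement is necessary and asked for the minimum entanglement cost. To our knowledge both questions have remained open.

Two neighboring problems suggest opposite answers. For a fixed nonlocal unitary with quantum inputs on both sides, a resource of minimal Schmidt rank must be maximally entangled \cite{Soeda2011,Stahlke2011}, although resources of higher rank can have less entropy \cite{Stahlke2011,Schmitt2026}. In remote state preparation (RSP), any resource of full Schmidt rank suffices \cite{Ye2004}, and full rank is necessary \cite{Berry2004}. References \cite{Berry2004,Hua2016} estimated the communication of particular exact RSP schemes by covering arguments, and Ref.~\cite{Kundu2026} obtained nearly optimal trade-offs for approximate RSP of flat states. The RSP schemes do not directly give protocols for RIO, where the input is unknown to both parties and must not be disturbed. We do borrow from Refs.~\cite{Ye2004,Berry2004} the idea of paying for weak entanglement with a larger set of recovery operations.

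Let the resource be
\begin{equation}
|\Phi\rangle=\sum_k\sqrt{p_k}\,|k\rangle_a|k\rangle_b,\qquad p_1\ge p_2\ge\cdots,\qquad t_k=\sum_{j\ge k}p_j .
\end{equation}
The $t_k$ are Vidal's entanglement monotones \cite{Vidal1999}, and the bound of Ref.~\cite{Luo2013} reads $t_N>0$. Let $K_\varepsilon(\Phi)$ be the least number of different messages Bob needs for error $\varepsilon$, with any number of rounds. For the generalized Wang's operations, and for arbitrary one-qubit operations ($N=4$), we prove
\begin{equation}\label{main}
\log K_\varepsilon(\Phi)=\frac12\sum_{k=2}^{N}\log\frac{1}{t_k+\varepsilon}+O(N\log N),\qquad 0\le\varepsilon\le\tfrac12 .
\end{equation}
The implied constant is absolute and logarithms are to base two. For a given family, Eq.~(\ref{main}) thus fixes the communication up to a constant number of bits, uniformly in the resource and the error.

For every operation of group form we prove the lower bound in Eq.~(\ref{main}), and we show that $K_0<\infty$ exactly when $t_N>0$. The conjecture is therefore false in general. We also show that $K_0=N$ exactly when $p_1\le1/N$, so the conjecture is true at the communication cost of the protocols of Ref.~\cite{Luo2013}.

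Section \ref{sec2} defines the task and gives the protocol for the generalized Wang's operations. Section \ref{sec3} treats operations of group form. Section \ref{sec4} proves the lower bounds and determines when maximal entanglement is needed. Section \ref{sec5} concludes.

\section{A PROTOCOL OF RIO WITH PARTIAL ENTANGLEMENT}\label{sec2}

\subsection{The task}

Let $G$ be a group of order $N\ge2$. Let the unitaries $U(f)$, $f\in G$, be linearly independent and form a projective representation on $\mathcal H_A$, with $U(e)=I$. Their span $\mathcal A$ is an $N$-dimensional $*$-algebra. The family to be implemented is the group $\UU$ of all unitaries in $\mathcal A$. It is compact and connected.

For $X=\sum_f c_f(X)U(f)$ put $\tau(X)=c_e(X)$. This is the normalized trace of the left regular representation of $\mathcal A$. We write $\kk X\in\mathbb C^N$ for the vector of coefficients $c_f(X)$, so that $\bb XY\rangle\!\rangle=\tau(X^\dagger Y)$. For every $V\in\UU$, the $N$ vectors $\kk{U(f)V}$ form an orthonormal basis.

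Two cases have names. The \emph{phase family} consists of the operations $\sum_{j=1}^Ne^{i\theta_j}P_j$, where the $P_j$ are nonzero orthogonal projectors summing to $I$. Here $G$ is cyclic. Up to a fixed unitary that Alice can apply herself, these are the operations of the generalized Wang's protocol \cite{Luo2013}. The \emph{qubit family} is $\mathrm U(2)$, where the $U(f)$ are the four Pauli matrices.

A protocol is an LOCC procedure with finitely many rounds, finite alphabets and finite-dimensional workspaces. Bob knows $U\in\UU$, and his instruments may depend on it in any way. Alice's instruments and all alphabets depend only on the earlier messages. The protocol \emph{uses $K$ messages} if, along every run, the product of the sizes of Bob's alphabets is at most $K$. Alice's messages are not charged. The protocol has \emph{error $\varepsilon$} if, for every $U$ and every pure state $|\psi\rangle$ of $\mathcal H_A$ and a reference system, the output $\rho$ satisfies $\langle\psi|U^\dagger\rho U|\psi\rangle\ge1-\varepsilon$. It is \emph{exact} if $\varepsilon=0$. We set $K_\varepsilon=\infty$ if no protocol exists.

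\subsection{The protocol}

Choose a basis $U_1,\dots,U_N$ of $\mathcal A$ consisting of unitaries, and probabilities $q_j>0$ with
\begin{equation}\label{maj}
\sum_{j\ge k}q_j\le t_k,\qquad k=2,\dots,N .
\end{equation}
Put $J=\sum_jq_j\kk{U_j}\bb{U_j}$. Suppose that $V_1,\dots,V_K\in\UU$ have the following property: for every $U\in\UU$ there are probabilities $\lambda_m$, depending on $U$, with
\begin{equation}\label{hull}
J=\sum_{m=1}^K\lambda_m\kk{V_mU}\bb{V_mU}.
\end{equation}
Then the following protocol is exact and uses $K$ messages. Step 2 is taken from Refs.~\cite{Yu2010,Luo2013}, and step 3 is the steering construction of Ref.~\cite{HJW1993}.

\paragraph*{step 1}
The parties convert $|\Phi\rangle$ into $\sum_j\sqrt{q_j}|j\rangle_a|j\rangle_b$. By Eq.~(\ref{maj}), $q$ majorizes $p$. Nielsen's theorem \cite{Nielsen1999} then says that the conversion can be done with certainty, with communication only from Alice to Bob.

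\paragraph*{step 2}
Alice applies $\sum_jU_j\otimes|j\rangle_a\langle j|$, measures $\mathcal H_a$ in the Fourier basis and announces the result. Bob removes the resulting phases, which leaves
\begin{equation}
\sum_j\sqrt{q_j}\,U_j|\psi\rangle_A\otimes|j\rangle_b .
\end{equation}

\paragraph*{step 3}
Bob computes the $K\times N$ matrix $M$ defined by
\begin{equation}
\sqrt{\lambda_m}\,V_mU=\sum_jM_{mj}\sqrt{q_j}\,U_j .
\end{equation}
Inserting this in Eq.~(\ref{hull}) and using the independence of the $U_j$ gives $\sum_mM_{mj}M_{mk}^*=\delta_{jk}$. So $M$ is an isometry, and Bob applies it to $\mathcal H_b$.

\paragraph*{step 4}
Bob measures in the computational basis and sends the result $m$. Alice is left with $\sqrt{\lambda_m}V_mU|\psi\rangle$.

\paragraph*{step 5}
Alice applies $V_m^\dagger$ and obtains $U|\psi\rangle$.

\medskip
For example, let $U=\mathrm{diag}(1,e^{i\theta})$ and $p=q=(3/4,1/4)$. Take $U_1=I$, $U_2=\sigma_z$ and $V_m=\mathrm{diag}(1,e^{2\pi im/3})$ for $m=1,2,3$. Equation (\ref{hull}) reduces to $\sum_m\lambda_me^{i(\theta+2\pi m/3)}=1/2$, which is solved by $\lambda_m=[1+\cos(\theta+2\pi m/3)]/3$. A partially entangled pair and one ternary message from Bob therefore implement every rotation about the $z$ axis.

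\subsection{The phase family}

\begin{theorem}\label{thm:phase}
For the phase family, if $t_N>0$ then $K_0(\Phi)\le\prod_{k=2}^N\big(8/\sqrt{t_k}\big)$.
\end{theorem}

\begin{proof}
Split $\{2,\dots,N\}$ into the intervals $B_l=\{k:2^{-l}<t_k\le2^{1-l}\}$, $l\ge1$, and discard the empty ones. Put $n_l=|B_l|$ and $w_l=2^{-l-1}$, so that $w_l\le1/4$ and $\sum_lw_l\le1/2$. Also put $B_0=\{1\}$ and $w_0=0$.

Let $Z_l$ have eigenvalue $e^{2\pi ia/(n_l+1)}$ on the $a$th projector of the block $B_l$, and eigenvalue $1$ outside the block. If $k$ is the $a$th element of $B_l$, choose $U_k=Z_l^a$ and $q_k=w_l/(n_l+1)$. Give the remaining probability to $U_1=I$. The powers of $Z_l$ span every $P_j$ with $j\in B_l$, so the $U_k$ form a basis. For $k\in B_l$ we have $\sum_{j\ge k}q_j\le\sum_{l'\ge l}w_{l'}\le2^{-l}<t_k$, which is Eq.~(\ref{maj}).

For a random unitary $W=\sum_jz_jP_j$, the average of $\kk W\bb W$ is determined by the numbers $\Gamma_{jk}=\mathbb E\,z_jz_k^*$, $j\ne k$. The mixture $J$ applies a uniformly random power of $Z_l$ with probability $w_l$, and the identity otherwise. So for distinct $j\in B_l$ and $k\in B_{l'}$,
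\begin{equation}\label{gamma}
\Gamma_{jk}=\begin{cases}1-w_l,&l=l',\\ 1-w_l-w_{l'},&l\ne l'.\end{cases}
\end{equation}
We must reproduce these numbers with the operations $V_mU$.

Put $u_l=w_l/(1-w_l)$. Let $\phi_0=0$, and let the $\phi_l$, $l\ge1$, be centered jointly Gaussian variables with
\begin{equation}
\mathbb E\,\phi_l^2=-\ln(1-w_l),\qquad \mathbb E\,\phi_l\phi_{l'}=\ln(1-u_lu_{l'})\quad(l\ne l').
\end{equation}
Such variables exist because this matrix is diagonally dominant. Indeed $u_l\le4w_l/3$ and $\sum_lu_l\le2/3$, so $\prod_{l'\ne l}(1-u_lu_{l'})\ge1-u_l\sum_{l'}u_{l'}\ge1-w_l$. Define $\zeta_l=\sqrt{1-w_l}\,e^{i\phi_l}$. Then $|\zeta_l|^2=1-w_l$, and for $l\ne l'$
\begin{equation}\label{zeta}
\mathbb E\,\zeta_l\zeta_{l'}^*=(1-w_l)(1-w_{l'})(1-u_lu_{l'})=1-w_l-w_{l'} .
\end{equation}

For $j\in B_l$, $l\ge1$, let $K_j=\lceil\pi/\sqrt{w_l}\rceil$. Since $w_l\ge t_j/4$, we have $K_j\le4/\sqrt{w_l}\le8/\sqrt{t_j}$. Let the $V_m$ be all operations $P_1+\sum_{j\ge2}\omega_jP_j$ with $\omega_j^{K_j}=1$.

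Fix $U$, with $\theta_1=0$ since a global phase is irrelevant. The points $z_j=\omega_je^{i\theta_j}$ are the vertices of a regular $K_j$-gon. This polygon contains the centered disk of radius $\cos(\pi/K_j)\ge\sqrt{1-w_l}$, and hence the point $\zeta_l$. Given the $\phi_l$, we can therefore draw the $\omega_j$ independently so that $z_j$ has mean $\zeta_l$. By Eq.~(\ref{zeta}), the resulting distribution of $V_mU$ satisfies Eq.~(\ref{gamma}). This proves Eq.~(\ref{hull}) with $K=\prod_jK_j$.
\end{proof}

\section{RIO OF GROUP FORM WITH PARTIAL ENTANGLEMENT}\label{sec3}

The five steps above apply to every group, so only the $V_m$ remain to be chosen. By the separating hyperplane theorem, Eq.~(\ref{hull}) can be solved if and only if
\begin{equation}\label{sep}
\Tr(HJ)\le\max_m\bb{V_mU}H\kk{V_mU}\qquad\text{for every Hermitian }H .
\end{equation}

\begin{theorem}\label{thm:group}
For every family $\UU$, if $t_N>0$ then $K_0(\Phi)\le(8/\sqrt s)^{N-1}$ with $s=t_N/N$. If the Schmidt rank is exactly $N$, one may take $s=p_N$.
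\end{theorem}

\begin{proof}
Let the $U_j$ be the $U(f)$. Take $q=(1-(N-1)s,s,\dots,s)$ in the first case and $q=p$ in the second. Then Eq.~(\ref{maj}) holds and every $q_j\ge s$. Put $\delta=\sqrt s\le1/\sqrt2$ and $\eta=2\sin(\delta/2)\ge0.97\delta$.

The Hermitian elements of $\mathcal A$ modulo $\mathbb RI$ form a real space of dimension $N-1$, with the quotient of the operator norm. By the usual volume argument, its ball of radius $\pi$ has an $\eta$-net $\{X_m\}$ of size at most $(1+2\pi/\eta)^{N-1}\le(8/\delta)^{N-1}$. Choose representatives and put $V_m=e^{iX_m}$. Since $\|e^{iX}-e^{iX'}\|\le\|X-X'\|$, every element of $\UU$ is within $\eta$ of some $V_m$, up to a phase. Thus for all $U,W\in\UU$, some $V_mU$ equals $We^{iY}$ up to a phase, with $Y\in\mathcal A$ Hermitian and $\|Y\|\le\delta$.

Fix $H$ and let $F(W)=\bb WH\kk W$. Let $F$ attain its maximum $F_+$ on $\UU$ at $W_+$ and its minimum $F_-$ at $W_-$. Choose $m$ and $Y$ as above for $W=W_+$. The function $g(y)=F(W_+e^{iyY})$ is an exponential sum with frequencies in $[-2\delta,2\delta]$ and values in $[F_-,F_+]$. Bernstein's inequality \cite{Boas1954} states that an exponential sum with frequencies in $[-\omega,\omega]$ satisfies $\sup|g'|\le\omega\sup|g|$. Applying it twice to $g-(F_++F_-)/2$ gives $|g''|\le2s(F_+-F_-)$. Since $g'(0)=0$,
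\begin{equation}
F(V_mU)=g(1)\ge F_+-s(F_+-F_-).
\end{equation}
On the other hand, both $\{\kk{U(f)}\}$ and $\{\kk{U(f)W_-}\}$ are orthonormal bases. Hence
\begin{equation}
F_+-\Tr(HJ)\ge s\sum_f\big[F_+-F(U(f))\big]=s\sum_f\big[F_+-F(U(f)W_-)\big]\ge s(F_+-F_-).
\end{equation}
Together these give Eq.~(\ref{sep}).
\end{proof}

This bound uses only the smallest tail. For one qubit we can use all three.

\begin{theorem}\label{thm:qubit}
For the qubit family, if $t_4>0$ then $K_0(\Phi)\le2^{16}/\sqrt{t_2t_3t_4}$.
\end{theorem}

\begin{proof}
Take the basis $I,i\sigma_x,i\sigma_y,i\sigma_z$, with $q_k=t_k/4$ for $k=2,3,4$. Then $q_1\ge\dots\ge q_4$, Eq.~(\ref{maj}) holds, and $J=\mathrm{diag}(q)$. In this basis $\mathrm{SU}(2)$ is the unit sphere of $\mathbb R^4$, and right multiplication by $U\in\mathrm{SU}(2)$ is a rotation.

Put $\delta_k=\sqrt{q_k/2}<0.36$. Consider all $z\in\mathbb R^4$ such that, for some ordering $(i_1,\dots,i_4)$ of the coordinates, $z_{i_1}=1$ and $z_{i_k}\in\delta_k\mathbb Z\cap[-2,2]$ for $k\ge2$. Let the $V_m$ be the vectors $\hat z=z/\|z\|$. Their number is at most $24\prod_k(1+4/\delta_k)\le2^{16}/\sqrt{t_2t_3t_4}$.

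We claim that for every chain of subspaces $\mathcal V_1\subset\dots\subset\mathcal V_4=\mathbb R^4$ with $\dim\mathcal V_k=k$, one of these vectors satisfies
\begin{equation}\label{flag}
\dist(\hat z,\mathcal V_{k-1})^2\le\sum_{j\ge k}q_j,\qquad k=2,3,4 .
\end{equation}
For $k=1,\dots,4$ in turn, choose a nonzero $v_k\in\mathcal V_k$ vanishing at the coordinates $i_1,\dots,i_{k-1}$. Scale it so that an entry of largest modulus equals $1$, and call that position $i_k$. Set $z=v_1+\sum_{k\ge2}y_kv_k$, choosing $|y_k|\le\delta_k/2$ successively so that $z_{i_k}\in\delta_k\mathbb Z$. Later terms do not change this coordinate. All entries of $z$ lie in $[-2,2]$, and $\|z\|\ge1$. Since $\sum_{k\ge2}\|v_k\|^2\le6$, the Cauchy--Schwarz inequality gives $\dist(z,\mathcal V_{k-1})^2\le\frac32\sum_{j\ge k}\delta_j^2$, which proves the claim.

The claim is invariant under rotations, so it also holds for the vectors $V_mU$. All the matrices in Eq.~(\ref{hull}) are now real, so it suffices to check Eq.~(\ref{sep}) for real symmetric $H$. Let $H$ have eigenvalues $h_1\ge\dots\ge h_4$, and let $\mathcal V_k$ be spanned by the first $k$ eigenvectors. A unit vector obeying Eq.~(\ref{flag}) satisfies
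\begin{equation}
\hat z^TH\hat z=h_1-\sum_{k=2}^4(h_{k-1}-h_k)\dist(\hat z,\mathcal V_{k-1})^2\ge\sum_kq_kh_k\ge\Tr(HJ).\qedhere
\end{equation}
\end{proof}

These three theorems extend to $0<\varepsilon\le1/2$. Let $\Phi'$ have the same Schmidt bases as $\Phi$, with probabilities $p'_k=(1-\varepsilon)p_k+\varepsilon/N$ for $k\le N$ and $p'_k=(1-\varepsilon)p_k$ for $k>N$. Then $|\langle\Phi|\Phi'\rangle|^2\ge1-\varepsilon$. By monotonicity of the fidelity, an exact protocol for $\Phi'$ has error at most $\varepsilon$ when it is run on $\Phi$. Hence
\begin{equation}\label{smooth}
K_\varepsilon(\Phi)\le K_0(\Phi'),\qquad t_k'\ge(t_k+\varepsilon)/N\quad(k\le N).
\end{equation}
With Theorems \ref{thm:phase} and \ref{thm:qubit}, this proves the upper bound in Eq.~(\ref{main}).

\section{ENTANGLEMENT COSTS}\label{sec4}

\subsection{Structure of an arbitrary protocol}

Without changing the output or $K$, we may refine Alice's instruments so that each outcome has a single Kraus operator. We may also let her measure everything except the output at the end, and announce all her outcomes. Bob keeps his unannounced outcomes coherently. Each transcript $x$ then corresponds to a product operator $A_x\otimes B_x(U)$, where $A_x:\mathcal H_A\otimes\mathcal H_a\to\mathcal H_A$ does not depend on $U$. We have
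\begin{equation}\label{kraus}
\sum_xA_x^\dagger A_x\otimes B_x^\dagger B_x=I,\qquad\|B_x\|\le1,\qquad\sum_xA_x^\dagger A_x\le KI .
\end{equation}
To see the last inequality, replace Bob by a party who sends uniformly random symbols. Completeness of that protocol reads $\sum_x\kappa_xA_x^\dagger A_x=I$, with every $\kappa_x\ge1/K$.

Extend the state $\tau$ from $\mathcal A$ to all operators on $\mathcal H_A$, and let $|\Omega\rangle$ be a purification of the extension. The map $\kk X\mapsto X|\Omega\rangle$ is an isometry, and we use it to identify $\mathbb C^N$ with a subspace. Let $Q$ project onto that subspace. We run the protocol on the input $|\Omega\rangle$, for which the desired output is $\kk U$. Write
\begin{equation}
\Psi_x=(A_x\otimes B_x)|\Omega\rangle|\Phi\rangle=\kk U\otimes b_x(U)+\Theta_x,\qquad\lambda_x(U)=\|b_x(U)\|^2,
\end{equation}
where $\bb U$ annihilates $\Theta_x$. Then $\sum_x\lambda_x\ge1-\varepsilon$ and $\sum_x\|\Theta_x\|^2\le\varepsilon$. For an exact protocol, $\lambda_x(U)$ is the probability of the transcript $x$. By Eq.~(\ref{kraus}), the numbers $\nu_x=\|(A_x\otimes I)|\Omega\rangle|\Phi\rangle\|^2$ satisfy
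\begin{equation}\label{nu}
\lambda_x(U)\le\nu_x,\qquad\sum_x\nu_x\le K .
\end{equation}

\begin{lemma}\label{lem:dec}
There are unit vectors $e_{x,k}\in\mathbb C^N$, independent of $U$, with the following property. For every $U$, every $r$ and every $x$ with $\lambda_x(U)>0$, one can write $\kk U=\sum_{k\le r}\xi_{x,k}e_{x,k}+y_x$, where
\begin{equation}
\sum_x\lambda_x|\xi_{x,k}|^2\le p_k,\qquad\sum_x\lambda_x\|y_x\|^2\le\big(\sqrt{t_{r+1}}+\sqrt\varepsilon\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $e_{x,k}$ be a unit vector parallel to $QA_x|\Omega\rangle|k\rangle_a$, chosen arbitrarily if that vector is zero. Put $R_x=\lambda_x^{-1}Q\otimes b_x^\dagger$, an operator of norm $\lambda_x^{-1/2}$. For $\Xi\in\mathcal H_a\otimes\mathcal H_b$ define $L_x\Xi=R_x(A_x\otimes B_x)(|\Omega\rangle\otimes\Xi)$. Completeness gives $\sum_x\lambda_x\|L_x\Xi\|^2\le\|\Xi\|^2$. Moreover $L_x|\Phi\rangle=\kk U+R_x\Theta_x$, and $L_x|k\rangle|k\rangle$ is a multiple of $e_{x,k}$. Now set
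\begin{equation}
\xi_{x,k}e_{x,k}=\sqrt{p_k}\,L_x|k\rangle|k\rangle,\qquad y_x=L_x\sum_{k>r}\sqrt{p_k}\,|k\rangle|k\rangle-R_x\Theta_x .
\end{equation}
The first bound is immediate, and the second follows from the triangle inequality.
\end{proof}

\subsection{The lower bound}

Lemma \ref{lem:dec} places $\kk U$ in an ellipsoid determined by the transcript. The next lemma says that a small ellipsoid holds few unitaries, whatever its orientation. Let $\mu$ be the Haar probability measure on $\UU$.

\begin{lemma}\label{lem:vol}
Let $S$ be a positive definite $N\times N$ matrix and $\mathcal X=\{U\in\UU:\bb US^{-1}\kk U\le1\}$. Then $\mu(\mathcal X)^2\le(8e)^N\det S$.
\end{lemma}

\begin{proof}
Write $\mathcal A\cong\bigoplus_\alpha M_{d_\alpha}(\mathbb C)$, so that $N=\sum_\alpha d_\alpha^2$ and $\tau=\sum_\alpha(d_\alpha/N)\Tr_\alpha$. We measure volumes in the metric given by $\tau$. The Hilbert--Schmidt volume of $\mathrm U(d)$ is $(2\pi)^{d(d+1)/2}/\prod_{k<d}k!$ \cite{Zyczkowski2003}. Since $\prod_{k<d}k!\le d^{d^2/2}$, rescaling each block gives
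\begin{equation}\label{volU}
\vol(\UU)\ge(2\pi/N)^{N/2}.
\end{equation}

Consider the map $(U,V)\mapsto U+V$ from $\UU\times\UU$ to $\mathcal A$. Both sides have real dimension $2N$. Let $W=U^\dagger V$ have eigenphases $\gamma_{\alpha j}$ in the block $\alpha$, and fix a unitary square root $W^{1/2}\in\mathcal A$. The tangent vectors are $(iUH,\,iUW^{1/2}H'W^{1/2})$ with $H,H'$ Hermitian, and this parametrization is isometric. The differential sends such a vector to $iU(H+W^{1/2}H'W^{1/2})$. Splitting the bracket into Hermitian and anti-Hermitian parts makes the differential block triangular. One diagonal block is the identity. In the eigenbasis of $W$, the other multiplies $H'_{jk}$ by $\sin[(\gamma_{\alpha j}+\gamma_{\alpha k})/2]$. The Jacobian is therefore a product of $N$ factors,
\begin{equation}
\mathrm{Jac}(U,V)=\prod_\alpha\prod_{j,k=1}^{d_\alpha}\Big|\sin\frac{\gamma_{\alpha j}+\gamma_{\alpha k}}2\Big| .
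\end{equation}
Replacing $V$ by $e^{i\varphi}V$ shifts every argument by $\varphi$. The mean of $\ln|\sin\varphi|$ is $-\ln2$, so by Jensen's inequality the mean of the Jacobian over $\varphi$ is at least $2^{-N}$. Since $\mathcal X$ is invariant under phases,
\begin{equation}
\int_{\mathcal X\times\mathcal X}\mathrm{Jac}\ge2^{-N}\vol(\mathcal X)^2 .
\end{equation}

Almost every $Z\in\mathcal A$ has distinct nonzero singular values in each block, and such a $Z$ has at most $2^N$ preimages. Indeed, $Z^\dagger Z=2+W+W^\dagger$ fixes the eigenvectors of $W$ and the numbers $\cos\gamma_{\alpha j}$, and then $U=Z(I+W)^{-1}$. The image of $\mathcal X\times\mathcal X$ lies in the ellipsoid $\bb ZS^{-1}\kk Z\le4$, whose volume is $(4\pi)^N\det S/N!$. The change of variables formula with multiplicities now gives $\vol(\mathcal X)^2\le(16\pi)^N\det S/N!$. Dividing by $\vol(\UU)^2$, and using Eq.~(\ref{volU}) and $N^N/N!\le e^N$, proves the lemma.
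\end{proof}

\begin{theorem}\label{thm:lower}
For every family $\UU$, every resource and $0\le\varepsilon\le1/2$,
\begin{equation}
K_\varepsilon(\Phi)\ge\frac14\,(96eN)^{-N/2}\prod_{k=2}^N(t_k+\varepsilon)^{-1/2}.
\end{equation}
In particular, no exact protocol exists if the Schmidt rank is less than $N$.
\end{theorem}

\begin{proof}
Suppose first that $\sigma=(t_N+\varepsilon)/N>0$. Apply Lemma \ref{lem:dec} with $r=N-1$, and set
\begin{equation}
S_x=\sigma I+\sum_{k<N}p_k\,e_{x,k}e_{x,k}^\dagger=C_xC_x^\dagger,\qquad C_x=\big(\sqrt{p_1}\,e_{x,1},\dots,\sqrt{p_{N-1}}\,e_{x,N-1},\sqrt\sigma\,I\big).
\end{equation}
The vector $\kk U$ is the image under $C_x$ of the vector with entries $\xi_{x,k}/\sqrt{p_k}$ and $y_x/\sqrt\sigma$. (If $p_k=0$, then $\xi_{x,k}=0$ and we take the entry to be zero.) Since $C_x^\dagger S_x^{-1}C_x$ is a projector,
\begin{equation}
\sum_x\lambda_x\bb US_x^{-1}\kk U\le N-1+\frac{2(t_N+\varepsilon)}\sigma\le3N .
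\end{equation}
By Markov's inequality, the transcripts with $\bb US_x^{-1}\kk U>12N$ have total weight at most $1/4$. The others have weight at least $1/4$. With Eq.~(\ref{nu}), for every $U$,
\begin{equation}\label{cover}
\frac14\le\sum_x\nu_x\,\mathbf 1\big[\bb US_x^{-1}\kk U\le12N\big].
\end{equation}
Bob's strategy no longer appears here, so we may integrate over $U$. Lemma \ref{lem:vol} gives $1/4\le K(96eN)^{N/2}\max_x\sqrt{\det S_x}$.

Let $\Lambda_x$ be the Gram matrix of the $N-1$ vectors $\sqrt{p_k}\,e_{x,k}$. By Hadamard's inequality,
\begin{equation}
\det S_x=\sigma\det(\sigma I+\Lambda_x)\le\sigma\prod_{k<N}(p_k+\sigma)\le\prod_{k=2}^N(t_k+\varepsilon).
\end{equation}
The last step uses $p_k+\sigma\le t_k+\varepsilon$ for $k<N$, and $\sigma(1+\varepsilon)\le t_N+\varepsilon$. This proves the bound.

If $t_N=\varepsilon=0$, then $y_x=0$ and Eq.~(\ref{cover}) holds for every $\sigma>0$. Letting $\sigma\to0$ excludes every finite $K$.
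\end{proof}

This completes the proof of Eq.~(\ref{main}). By Theorem \ref{thm:group} and Eq.~(\ref{smooth}), the same formula holds for every group whenever $t_2+\varepsilon\le N(t_N+\varepsilon)$.

We can also read off the minimum entanglement cost. For every fixed family, the least entanglement entropy of a pure state that allows an exact protocol with $K$ messages is
\begin{equation}\label{entropy}
\Theta\big(K^{-2/(N-1)}\log K\big),\qquad K\to\infty .
\end{equation}
Indeed, Theorem \ref{thm:lower} forces $t_2\ge c_NK^{-2/(N-1)}$ for some $c_N>0$, and the entropy is at least the binary entropy of $\min(t_2,1/2)$. Conversely, Theorem \ref{thm:group} applies to the rank-$N$ state with $p_2=\dots=p_N=64K^{-2/(N-1)}$.

\subsection{When maximal entanglement is necessary}

The condition $p_1\le1/N$ says that $\Phi$ can be converted with certainty into a maximally entangled state of rank $N$ \cite{Nielsen1999}. At Schmidt rank $N$, it says that $\Phi$ is itself maximally entangled.

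\begin{theorem}\label{thm:rigid}
For every family $\UU$ we have $K_0(\Phi)\ge N$, and the following are equivalent.

(a) $p_1\le1/N$.

(b) Some exact protocol uses $N$ messages.

(c) Some exact protocol has operators $B_x(U)$ that are linear in $U$.

(d) Some exact protocol has transcript probabilities $\lambda_x(U)$ that do not depend on $U$.
\end{theorem}

Condition (c) covers a single use of a black box, and also the dependence assumed in Ref.~\cite{Luo2013}. Condition (d) says that Alice's complete record reveals nothing about $U$, as in oblivious RSP \cite{Leung2003}. The bound $K_0\ge N$ is the usual consequence of causality \cite{Huelga2001,Hadiashar2018}, and the step from (c) to (d) extends the linearity argument of Refs.~\cite{Huelga2001,Huelga2002}.

\begin{proof}
Let $T_x$ be the reduced operator on $\mathbb C^N$ of $(QA_x\otimes I)|\Omega\rangle|\Phi\rangle$. It does not depend on $U$, and $\Tr T_x\le\nu_x$. In an exact protocol the contraction $B_x(U)$ maps this vector to $\kk U\otimes b_x$, so
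\begin{equation}\label{dom}
T_x\ge\lambda_x(U)\kk U\bb U .
\end{equation}
For any $V\in\UU$, summing over the orthonormal basis $\kk{U(f)V}$ gives
\begin{equation}\label{count}
N=\sum_x\sum_f\lambda_x(U(f)V)\le\sum_x\Tr T_x\le K .
\end{equation}

(a)$\Rightarrow$(b),(c). In the protocol of Sec.~\ref{sec2}, take $q_j=\lambda_m=1/N$, and let both the $U_j$ and the $V_m$ be the $U(f)$. Both sides of Eq.~(\ref{hull}) equal $I/N$, and $M_{mf}=c_f(V_mU)$ is linear in $U$. This is the protocol of Ref.~\cite{Luo2013}.

(b)$\Rightarrow$(d). If $K=N$, then Eq.~(\ref{count}) is an equality term by term, so $\lambda_x(V)=\bb VT_x\kk V$ for all $x$ and $V$. By Eq.~(\ref{dom}), $T_x-\lambda_x(V)\kk V\bb V$ is positive and has zero expectation in $\kk V$. Thus $T_x\kk V=\lambda_x(V)\kk V$. So $\lambda_x$ is a continuous function on the connected set $\UU$ with values in the finite spectrum of $T_x$, and it is constant.

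(c)$\Rightarrow$(d). Linearity gives $\kk U\otimes b_x(U)=\sum_fc_f(U)\kk{U(f)}\otimes b_x(U(f))$. Hence $b_x(U)=b_x(U(f))$ whenever $c_f(U)\ne0$. Each $c_f$ is a nonzero real-analytic function on the connected group $\UU$, so some $U$ has all $c_f(U)\ne0$. The vectors $b_x(U(f))$ therefore coincide, and $b_x$ is constant.

(d)$\Rightarrow$(a). In Lemma \ref{lem:dec} with $r=1$, the norm $\|y_x\|$ is at least the distance from $\kk U$ to the line through $e_{x,1}$. Since $t_2=1-p_1$,
\begin{equation}
p_1\le\sum_x\lambda_x\,\big|e_{x,1}^\dagger\kk U\big|^2 .
\end{equation}
Summing over $U=U(f)$, with $\lambda_x$ constant, gives $Np_1\le\sum_x\lambda_x=1$.
\end{proof}

\subsection{Two special cases}

For rotations about one axis, the trade-off can be found exactly when Bob speaks once.

\begin{proposition}\label{prop:two}
Let $N=2$ and $K\ge2$. An exact protocol in which Bob sends a single message with $K$ values exists if and only if $p_1\le\cos^2(\pi/2K)$.
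\end{proposition}

\begin{proof}
For sufficiency take $q_1=\cos^2(\pi/2K)$, $U_1=I$, $U_2=P_1-P_2$ and $V_m=P_1+e^{2\pi im/K}P_2$. Then $\Gamma_{12}=\cos(\pi/K)$, which lies in every regular $K$-gon inscribed in the unit circle. So Eq.~(\ref{hull}) holds.

For necessity, use the input $|\Omega\rangle$. Alice's operations before Bob's message leave his average state unchanged. By convexity of the largest eigenvalue, one of her outcomes leaves a pure state whose largest Schmidt probability is at least $p_1$. Fix this outcome, and let $|v\rangle$ be the corresponding Schmidt vector on her side.

Bob's message $m$ leaves Alice with an unnormalized state $\rho_m$ of trace $\lambda_m$. She then applies a channel $\mathcal D_m$ with $\mathcal D_m(\rho_m)=\lambda_m\kk U\bb U$. Monotonicity of the fidelity gives
\begin{equation}
p_1\le\sum_m\langle v|\rho_m|v\rangle\le\max_m\bb U\,\mathcal D_m(|v\rangle\langle v|)\,\kk U .
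\end{equation}
For $U=P_1+e^{i\theta}P_2$, the $m$th expression on the right is at most $[1+r_m\cos(\theta-\theta_m)]/2$, for some $\theta_m$ and $0\le r_m\le1$ independent of $\theta$. Some $\theta$ is at distance at least $\pi/K$ from all the $\theta_m$. Hence $p_1\le[1+\cos(\pi/K)]/2$.
\end{proof}

The second case shows that the upper bound in Eq.~(\ref{main}) cannot hold for all groups and all resources. For arbitrary qutrit operations, with $t_8$ bounded below and $t_9\to0$, it would give $K_0=O(t_9^{-1/2})$.

\begin{proposition}\label{prop:qutrit}
For $\UU=\mathrm U(3)$, where $N=9$, we have $K_0(\Phi)\ge c/t_9$ with an absolute constant $c>0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:dec} with $r=8$, and let $\kk{Y_x}$ be a unit vector orthogonal to $e_{x,1},\dots,e_{x,8}$. Then $\sum_x\lambda_x|\tau(Y_x^\dagger U)|^2\le t_9$. Arguing as for Eq.~(\ref{cover}), we get $1/2\le K\max_x\mu\{|\tau(Y_x^\dagger U)|^2\le2t_9\}$. Here $\tau=\Tr/3$ and $\|Y_x\|\ge1$. By the singular value decomposition, it suffices to prove $\mu\{|\Tr(UD)|\le\delta\}\le C\delta^2$ uniformly over $D=\mathrm{diag}(1,a,a')$ with $1\ge a\ge a'\ge0$.

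Replace $U$ by $(W\oplus1)U$, with $W$ Haar distributed in $\mathrm{SU}(2)$. Let $s_1\ge s_2$ be the singular values of the upper left $2\times2$ block of $UD$. For fixed $U$, the trace is distributed, up to a phase and a translation, as $s_1z+s_2z^*$ with $z$ uniform in the unit disk. The conditional probability is thus at most $\delta^2/\Delta$, where
\begin{equation}
\Delta=s_1^2-s_2^2=\sqrt{L^2+4a^2uv},\qquad L=1-u-a^2(1-v),\qquad u=|U_{31}|^2,\quad v=|U_{32}|^2 .
\end{equation}
The pair $(u,v)$ is uniform on the triangle $u,v\ge0$, $u+v\le1$. It remains to bound the integral of $1/\Delta$ over this triangle.

If $a\ge1/2$, then $\Delta\ge|L|^{1/2}(uv)^{1/4}$, and H\"older's inequality in $u$ with exponents $3/2$ and $3$ gives a uniform bound. If $a<1/2$ and $u\le1/2$, then $\Delta\ge L\ge1/4$. If $a<1/2$ and $u>1/2$, use the coordinates $(L,v)$, in which $|L|\le1$ and $v\le|L|+a^2$. For fixed $L$, the integral over $v$ is at most $\int_0^{a^2}dv/(a\sqrt{2v})+\int_{a^2}^{a^2+|L|}dv/|L|=\sqrt2+1$.
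\end{proof}

\section{CONCLUSION}\label{sec5}

For the operations considered by Luo and Wang, Schmidt rank $N$ is both necessary and sufficient for exact remote implementation. Their conjecture on maximal entanglement holds when Bob's communication is minimal, when his operation is linear in $U$, or when Alice's record must be independent of $U$. Without these restrictions it fails, and the entanglement entropy can decrease with the number of messages at the optimal rate (\ref{entropy}). For the phase family and the qubit family, Eq.~(\ref{main}) gives the trade-off among the resource, the communication and the error for every pure state.

Two questions remain open. We have not determined the $O(N\log N)$ term in Eq.~(\ref{main}). For other noncommutative families with very uneven Schmidt probabilities our bounds do not meet, and Proposition \ref{prop:qutrit} shows that the answer there depends on the structure of the algebra as well as on $N$.

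\begin{thebibliography}{99}
\bibitem{Cirac1999} J. I. Cirac, A. K. Ekert, S. F. Huelga, and C. Macchiavello, Phys. Rev. A \textbf{59}, 4249 (1999).
\bibitem{Huelga2001} S. F. Huelga, J. A. Vaccaro, A. Chefles, and M. B. Plenio, Phys. Rev. A \textbf{63}, 042303 (2001).
\bibitem{Huelga2002} S. F. Huelga, M. B. Plenio, and J. A. Vaccaro, Phys. Rev. A \textbf{65}, 042316 (2002).
\bibitem{Wang2006} A. M. Wang, Phys. Rev. A \textbf{74}, 032317 (2006).
\bibitem{Yu2010} L. Yu, R. B. Griffiths, and S. M. Cohen, Phys. Rev. A \textbf{81}, 062315 (2010).
\bibitem{Luo2013} S.-H. Luo and A.-M. Wang, \emph{Remote implementation of partially unknown operations and its entanglement costs}, arXiv:1301.5866.
\bibitem{Kumar2024} S. Kumar, K. Gangwar, and A. Pathak, arXiv:2406.06223.
\bibitem{Soeda2011} A. Soeda, P. S. Turner, and M. Murao, Phys. Rev. Lett. \textbf{107}, 180501 (2011).
\bibitem{Stahlke2011} D. Stahlke and R. B. Griffiths, Phys. Rev. A \textbf{84}, 032316 (2011).
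\bibitem{Schmitt2026} L. Schmitt and D. Sutter, \emph{Essentially optimal gate teleportation}, arXiv:2608.24345.
\bibitem{Ye2004} M.-Y. Ye, Y.-S. Zhang, and G.-C. Guo, Phys. Rev. A \textbf{69}, 022310 (2004).
\bibitem{Berry2004} D. W. Berry, \emph{Resources required for exact remote state preparation}, arXiv:quant-ph/0404004.
\bibitem{Hua2016} C. Hua and Y.-X. Chen, arXiv:1604.08707.
\bibitem{Kundu2026} S. Kundu and O. Lalonde, \emph{Near-optimal entanglement-communication tradeoffs for remote state preparation}, arXiv:2602.09428.
\bibitem{Vidal1999} G. Vidal, Phys. Rev. Lett. \textbf{83}, 1046 (1999).
\bibitem{HJW1993} L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A \textbf{183}, 14 (1993).
\bibitem{Nielsen1999} M. A. Nielsen, Phys. Rev. Lett. \textbf{83}, 436 (1999).
\bibitem{Boas1954} R. P. Boas, \emph{Entire Functions} (Academic Press, New York, 1954), Chap.~11.
\bibitem{Zyczkowski2003} K. \.Zyczkowski and H.-J. Sommers, J. Phys. A \textbf{36}, 10115 (2003).
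\bibitem{Leung2003} D. W. Leung and P. W. Shor, Phys. Rev. Lett. \textbf{90}, 127905 (2003).
\bibitem{Hadiashar2018} S. Bab Hadiashar, A. Nayak, and R. Renner, \emph{Communication complexity of one-shot remote state preparation}, arXiv:1802.07795.
\end{thebibliography}

\end{document}
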